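\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,cite}
\usepackage[colorlinks]{hyperref}

\title[Null polynomials: a short proof]{A short proof that null polynomials over a finite ring need not form a right ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
Havlovec found a ring of order $128$ whose null polynomials do not form a right ideal. We deduce this result from a single product of three strictly upper triangular matrices, with no case distinction.
\end{abstract}
\maketitle

\section{Introduction}
For a ring $R$ with identity and a central indeterminate $x$, the value of $f=\sum_i a_ix^i\in R[x]$ at $r\in R$ is $f(r)=\sum_i a_ir^i$. We call $f$ a null polynomial if all its values on $R$ are zero, and write $\N(R)$ for the set of such polynomials. This set is a left ideal of $R[x]$.

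Werner conjectured that $\N(R)$ is also a right ideal whenever $R$ is finite, and confirmed this for, among others, finite rings that are local, semisimple, or of odd order \cite[Conjecture~3.3 and Theorem~3.7]{Werner2014}. The conjecture also holds for upper triangular matrix rings \cite{Frisch} and structural matrix rings \cite{HavlovecStructural} over a commutative ring. Havlovec \cite[Theorem~2.1]{Havlovec} refuted it with a ring of order $128$, an example he attributes to GPT-5.6 Sol. Wu \cite[Theorem~5.1]{Wu} showed that there is no smaller counterexample.

We know of two earlier proofs for Havlovec's ring. The original one divides the elements of the ring into two classes and computes block matrix powers for each class. The second, due to Werner \cite[Section~5]{Werner2026}, is the closest to ours. He notes that $r^2+r$ always lies in the Jacobson radical and uses the polynomial $(x^2+x)^3-\beta(x^2+x)^2$, with $\beta$ in an off-diagonal Peirce component. He proves by a case distinction that it is null under a list of conditions on the Peirce components of the powers of the radical, and then verifies those conditions. Wu \cite[Proposition~5.2]{Wu} treats a different ring, of characteristic $4$, with a polynomial of the same form and an explicit computation of squares and cubes. Each of these proofs shows first that a polynomial is null and then, separately, that one of its right multiples is not.

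We obtain both facts from one formula, which evaluates every right multiple $fc$, $c\in R$, at every point. The ring and the two test matrices are Havlovec's. The form of $f$ and the passage from $r$ to $r^2+r$ are Werner's, and the final cancellation comes from $a^2=a$ in $\Ftwo$, as in Wu's computation. Our contribution is to write $(fc)(r)$ as a product of three strictly upper triangular matrices, so that only one entry of each factor matters. This also lets the test point itself take the place of $\beta$. The proof uses none of the results cited above.

\section{The counterexample}
We write $\M_n(\Ftwo)$ and $\T_n(\Ftwo)$ for the full and the upper triangular $n\times n$ matrix rings over $\Ftwo$. The entries of a matrix $X$ are denoted by $X_{ij}$, and the matrix units by $E_{ij}$.

\begin{thm}[Havlovec]\label{thm:main}
The set
\[
R=\left\{\begin{pmatrix}A&B\\0&A\end{pmatrix}\;\middle|\;A\in\T_2(\Ftwo),\ B\in\M_2(\Ftwo)\right\}
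\]
is a ring with $128$ elements for which $\N(R)$ is not a right ideal, and hence not a two-sided ideal, of $R[x]$.
\end{thm}

\begin{proof}
The two diagonal blocks define ring homomorphisms $\T_4(\Ftwo)\to\T_2(\Ftwo)$, and $R$ is the unital subring on which they agree. Its order is $2^3\cdot2^4$.

Strictly upper triangular $4\times4$ matrices $X,Y,Z$ satisfy
\begin{equation}\label{eq:triple}
XYZ=X_{12}Y_{23}Z_{34}\,E_{14},
\end{equation}
because $X_{ij}Y_{jk}Z_{kl}\neq0$ forces $i<j<k<l$. Put
\[
J=E_{12}+E_{23}+E_{34}\in R,
\qquad
f=(x^2+x)^3-J(x^2+x)^2.
\]

Let $c,r\in R$ and $s=r^2+r$. Since $a^2+a=0$ for all $a\in\Ftwo$, the matrix $s$ is strictly upper triangular. Hence so is $cs-Jc$, whose $(1,2)$-entry is $c_{11}s_{12}-c_{22}$. Moreover, $s\in R$ gives $s_{12}=s_{34}$, so $s_{12}s_{34}=s_{34}$. As $x^2+x$ has central coefficients, we have $(fc)(r)=cs^3-Jcs^2$, and \eqref{eq:triple} yields
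\begin{equation}\label{eq:key}
\begin{aligned}
(fc)(r)=(cs-Jc)\,s\,s&=(c_{11}s_{12}-c_{22})\,s_{23}s_{34}\,E_{14}\\
&=(c_{11}-c_{22})\,s_{23}s_{34}\,E_{14}.
\end{aligned}
\end{equation}

For $c=1$ this is zero for every $r$, so $f\in\N(R)$. For $c=\diag(1,0,1,0)\in R$ and $r=J$ it equals $E_{14}$, since $s=J^2+J$ has $s_{23}=s_{34}=1$. Thus $fc\notin\N(R)$.
\end{proof}

\begin{rem}
Formula \eqref{eq:key} shows that $fc$ is null exactly when $c_{11}=c_{22}$. Every unit of $R$ meets this condition, in agreement with the general fact that right multiplication by a unit preserves null polynomials \cite[Lemma~3.5]{Werner2014}.
\end{rem}

\begin{rem}
The argument works in every size $n\geq4$. Let $S$ be any unital subring of $\T_n(\Ftwo)$ that contains $J=\sum_{i<n}E_{i,i+1}$ and whose elements all have equal $(1,2)$- and $(3,4)$-entries. Put $f=(x^2+x)^{n-1}-J(x^2+x)^{n-2}$. In a product of $n-1$ strictly upper triangular $n\times n$ matrices, only the chain of indices $1<2<\dots<n$ contributes. So for $c,r\in S$ and $s=r^2+r$ we obtain, again from $s_{12}s_{34}=s_{34}$,
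\[
(fc)(r)=(cs-Jc)s^{n-2}=(c_{11}-c_{22})\Bigl(\prod_{i=2}^{n-1}s_{i,i+1}\Bigr)E_{1n}.
\]
Taking $c=1$ gives $f\in\N(S)$, and taking $r=J$ gives $(fc)(J)=(c_{11}-c_{22})E_{1n}$. Therefore $\N(S)$ fails to be a right ideal as soon as some $c\in S$ has $c_{11}\neq c_{22}$. This covers all of Werner's rings $\mathcal R_n$ \cite[Definition~5.5]{Werner2026}, for which his proof treats even and odd $n$ separately.
\end{rem}

\section*{Declaration on the use of LLMs}
The proof given here and the text of this note were produced by the language model Claude.

\begin{thebibliography}{9}

\bibitem{Frisch}
S.~Frisch, \emph{Polynomial functions on upper triangular matrix algebras}, Monatsh. Math. \textbf{184} (2017), 201--215.

\bibitem{HavlovecStructural}
V.~Havlovec, \emph{Integer-valued polynomials over structural matrix rings}, preprint (2026), arXiv:2608.13242.

\bibitem{Havlovec}
V.~Havlovec, \emph{Null polynomials over a finite ring need not form a two-sided ideal}, preprint (2026), arXiv:2608.13251.

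\bibitem{Werner2014}
N.~J. Werner, \emph{Polynomials that kill each element of a finite ring}, J. Algebra Appl. \textbf{13} (2014), no.~3, 1350111.

\bibitem{Werner2026}
N.~J. Werner, \emph{Some results on null ideals of finite rings}, preprint (2026), arXiv:2608.25853.

\bibitem{Wu}
H.~Wu, \emph{Peirce stability of null polynomials and a sharp radical bound for finite rings}, preprint (2026), arXiv:2609.01150.

\end{thebibliography}
\end{document}
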